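# Beating stripe solitons in trapped Bose–Einstein condensates with helicoidal spin-orbit coupling and Zeeman splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that beating stripe solitons, so far known exactly only when helicoidal spin-orbit coupling (SOC) can be gauged away, exist in a harmonically trapped condensate with Zeeman splitting. They are exact, exponentially localized solutions with time-periodic densities. They exist for either sign of the interaction, with any number of dark solitons, and near any prescribed atom numbers. The SOC may be arbitrary if the splitting is weak, and the splitting may be arbitrarily large if the SOC is strong or rapidly twisted. Slightly unequal scattering lengths and optical lattices, including parity-time-symmetric ones, are allowed too. A weak splitting selects exactly two spin orientations of the soliton. In contrast to the integrable case, the total density necessarily oscillates.

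## I. Introduction

A dark-bright soliton of a two-component Bose–Einstein condensate (BEC) has two chemical potentials. When the interactions are spin independent, a spin rotation mixes them and produces a beating soliton. Such states have been computed as periodic orbits in a trap, and continued numerically from the linear limit to multi-soliton patterns [1,2]. In spin-orbit-coupled BECs they have been approximated by multiscale expansions [3].

Helicoidal SOC can be removed by a position-dependent spin rotation if the Zeeman splitting vanishes [4]. Ding, Zhou and Malomed [5] used this to turn dark-bright solitons of the Manakov system into *beating stripe solitons* (BSSs). The component densities of a BSS oscillate in space and time, while its total density does not. They left the effects of Zeeman splitting and of harmonic, optical-lattice and parity-time ($\mathcal{PT}$) symmetric potentials for future approximate studies. Later exact results on multi-pole BSSs [6] and breathers [7] again rely on a reduction to the Manakov system. Trapped dark-bright solitons with both SOC and Rabi coupling have been studied numerically [8].

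The difficulty is that the Zeeman term destroys the symmetry which produces the beating. All harmonics of the beat frequency are then generated, and they may resonate with infinitely many trap modes. Rigorous results for the scalar trapped equation concern periodic oscillations of a dark soliton near the linear limit [9], and weakly nonlinear quasi-periodic solutions for typical added potentials [10].

In this paper we construct exact BSSs of the nonintegrable model, with no restriction to small amplitude. We take the beat frequency commensurate with the trap frequency, which removes the small divisors, as in Rabinowitz's treatment of the wave equation [11]. We then need two further facts. First, the remaining resonances are avoided by a dense set of dark-bright states of arbitrary size. Second, a rapidly rotating transverse field is a small perturbation of the periodic problem, however large its amplitude.

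Section II presents the model and the existence theorems. Section III describes the properties of the solutions, and Sec. IV concludes. The longer proofs are given in the Appendices.

## II. Model and exact BSS solutions

### A. The model

In units of the harmonic trap, the spinor $\Psi=(\Psi_1,\Psi_2)^T$ obeys

$$
i\Psi_t=\tfrac12Q^2\Psi+\left[\tfrac12x^2+V(x)+\tfrac{\Delta}{2}\sigma_3\right]\Psi+g|\Psi|^2\Psi+\Gamma(\Psi), \tag{1}
$$

where $Q=-i\partial_x+\alpha(\sigma_1\cos2\kappa x+\sigma_2\sin2\kappa x)$. Here $\Delta$ is the Zeeman splitting, and $g=1$ or $g=-1$ for repulsion or attraction. The lattice and the spin-dependent interactions are

$$
V=V_1\cos2k_Lx+iV_2\sin2k_Lx,\qquad \Gamma_j=\sum_l\gamma_{jl}|\Psi_l|^2\Psi_j ,
$$

with real $V_{1,2}$ and a real symmetric matrix $\gamma$. The model of Ref. [5] has no trap and $\Delta=V=\gamma=0$.

Let $k=\sqrt{\alpha^2+\kappa^2}>0$. We use the unitary gauge transformation of Refs. [4,5],

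$$
\Psi=Tu,\qquad T=e^{-i\kappa\sigma_3x}(r_+\sigma_3+r_-\sigma_1)e^{-ik\sigma_3x},
$$

where the real numbers $r_\pm$ satisfy $r_\pm^2=(k\mp\kappa)/2k$ and $2r_+r_-=\alpha/k$. It gives $T^\dagger QT=-i\partial_x$ and

$$
T^\dagger\sigma_3T=\mathbf a(x)\cdot\boldsymbol\sigma,\qquad \mathbf a=k^{-1}(\alpha\cos2kx,\,-\alpha\sin2kx,\,-\kappa).
$$

With $H_0=\frac12(-\partial_x^2+x^2)$, Eq. (1) becomes

$$
iu_t=(H_0+V+b\sigma_3+\Omega M)u+g|u|^2u+T^\dagger\Gamma(Tu), \tag{2}
$$

$$
b=-\frac{\Delta\kappa}{2k},\qquad \Omega=\frac{\Delta\alpha}{2k},\qquad M=\begin{pmatrix}0&e^{2ikx}\\ e^{-2ikx}&0\end{pmatrix}.
$$

The Zeeman field thus splits into a uniform part $b$ and a rotating part $\Omega$.

### B. Nonresonant dark-bright pairs

A *pair of order* $J\ge1$ is a real, square-integrable solution of

$$
H_n\phi_j=\mu_j\phi_j,\qquad H_n=H_0+gn,\qquad n=\phi_1^2+\phi_2^2, \tag{3}
$$

in which $\phi_1$ has $J$ zeros and parity $(-1)^J$, and $\phi_2$ is even and has no zeros. Its atom numbers are $N_j=\int\phi_j^2dx$. The case $J=1$ is the trapped dark-bright soliton, and $J>1$ gives multi-soliton states.

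Let $d(\nu)$ be the dimension of the space of $L^2$ solutions of the Bogoliubov–de Gennes (BdG) equations

$$
\begin{aligned}
(H_n-\mu_j-\nu)v_j+g\phi_j\rho&=0,\\
(H_n-\mu_j+\nu)w_j+g\phi_j\rho&=0,\qquad \rho=\sum_l\phi_l(v_l+w_l).
\end{aligned} \tag{4}
$$

Exchanging $v$ and $w$ gives $d(-\nu)=d(\nu)$. The two phase symmetries give $d(0)\ge2$. Spin rotations give the mode $w_1=\phi_2$, $v_2=-\phi_1$, $v_1=w_2=0$ at $\nu=\mu_1-\mu_2$.

Fix a reference value $b_0$ of the uniform field, and define the beat frequency

$$
\omega=\mu_1-\mu_2+2b_0 .
$$

Set $d_0=2$, set $d_{\pm1}=1$ if $b_0=0$, and set $d_m=0$ in all other cases. We call a pair *admissible for* $b_0$ if:

- **(A1)** $\omega=p/q\neq0$ with coprime integers $p$ and $q>0$, and $q(\mu_j-\frac12)\notin\mathbb Z$ for $j=1,2$;
- **(A2)** $d(m\omega)=d_m$ for every integer $m$.

Condition (A2) says that the only resonances are those imposed by symmetry.

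**Theorem 1.** *For each $g=\pm1$, $J\ge1$ and $b_0\in\mathbb R$, the atom numbers $(N_1,N_2)$ of admissible pairs of order $J$ are dense in $(0,\infty)^2$. Each admissible pair lies on an arc of admissible pairs with the same $\omega$.*

The proof is given in Appendix A.

### C. Exact solutions

Take an admissible pair and put $\mu=\mu_2-b_0$. We seek

$$
\Psi=e^{-i\mu t}\,T(x)\,U(x,t), \tag{5}
$$

with $U$ of period $\tau=2\pi/|\omega|$. Equation (2) becomes

$$
KU+g|U|^2U+BU+T^\dagger\Gamma(TU)=0, \tag{6}
$$

where

$$
K=K_0+b_0\sigma_3-\mu,\qquad K_0=-i\partial_t+H_0,\qquad B=(b-b_0)\sigma_3+\Omega M+V.
$$

For $B=\gamma=0$ it has the family of solutions

$$
\mathcal O=\{GU_*\},\qquad U_*=(\phi_1e^{-i\omega t},\phi_2)^T .
$$

Here $G$ runs over $U(2)$ if $b_0=0$, and over the diagonal unitary matrices otherwise.

We work in the space $X$ of $\tau$-periodic spinors with norm $\|U\|_X^2=\langle U,(1+|K_0|)U\rangle$. The bracket denotes integration over $x$ and one period. The size of the perturbation is

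$$
\varepsilon=|b-b_0|+|\Omega|\,\theta(k)+(|V_1|+|V_2|)\,\theta(k_L)+\|\gamma\|, \tag{7}
$$

$$
\theta(k)=\sup_{a\in\mathbb R}\left\|(1+|H_0-a|)^{-1/2}e^{2ikx}(1+|H_0-a|)^{-1/2}\right\| .
$$

Clearly $\theta\le1$. We show in Appendix B that $\theta(k)\to0$ as $k\to\infty$. Solutions that differ by a constant phase and a time shift are identified.

**Theorem 2.** *For every admissible pair there are $\varepsilon_0,C>0$, depending only on the pair and on $b_0$, such that the following holds whenever $\varepsilon<\varepsilon_0$.*

1. *If $b_0\ne0$, Eq. (6) has a solution within $X$-distance $C\varepsilon$ of $\mathcal O$. It is unique in a fixed neighborhood of $\mathcal O$.*
2. *If $b_0=0$ and $V_2=0$, Eq. (6) has at least two solutions within distance $C\varepsilon$ of $\mathcal O$.*

*These solutions are smooth, and they decay exponentially in $x$, uniformly in $t$.*

The proof is given in Appendix B. Together, the theorems give a statement with no spectral hypothesis.

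**Corollary.** *Fix $g=\pm1$, $J\ge1$, any $N_1,N_2>0$, a tolerance $\delta>0$, and any $\Delta_{\max}>0$. There is $\varepsilon_1>0$ with the following property. Suppose $|\Delta|\le\Delta_{\max}$, $V_2=0$, and*

$$
\frac{|\Delta\alpha|}{2k}\,\theta(k)+|V_1|\,\theta(k_L)+\|\gamma\|<\varepsilon_1 . \tag{8}
$$

*Then Eq. (1) has an exact BSS of the form (5). It lies within distance $\delta$ of the family $\mathcal O$ of a pair of order $J$ whose atom numbers are within $\delta$ of $(N_1,N_2)$.*

*Proof.* For each $b_0$ with $|b_0|\le\Delta_{\max}/2$, choose such an admissible pair by Theorem 1. Decrease its $\varepsilon_0$ so that $C\varepsilon_0<\delta$. Finitely many of the intervals $|b-b_0|<\varepsilon_0/2$ cover $[-\Delta_{\max}/2,\Delta_{\max}/2]$. Take $\varepsilon_1$ to be the smallest of their half-lengths. ∎

For $V=\gamma=0$, condition (8) holds in three regimes:

| Zeeman splitting | Helicoidal SOC |
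|---|---|
| sufficiently weak | arbitrary $\alpha$ and $\kappa$ |
| arbitrary | $\sqrt{\alpha^2+\kappa^2}$ sufficiently large |
| arbitrary | $\lvert\alpha/\kappa\rvert$ sufficiently small |

The first two include uniform SOC, $\kappa=0$.

## III. Dynamical properties of the BSSs

### A. The general structure

Let $U=GU_*+O(\varepsilon)$, and define an orthonormal frame by $G\sigma_jG^\dagger=\mathbf e_j\cdot\boldsymbol\sigma$. Then $|\Psi|^2=n+O(\varepsilon)$, and

$$
\Psi^\dagger\sigma_3\Psi=\mathbf a(x)\cdot\left[(\phi_1^2-\phi_2^2)\mathbf e_3+2\phi_1\phi_2(\mathbf e_1\cos\omega t+\mathbf e_2\sin\omega t)\right]+O(\varepsilon).
$$

The errors are in $L^2$ over $x$ and one period, since $X\subset L^4$ (Appendix B). For diagonal $G$, after a time shift,

$$
|\Psi_{1,2}|^2=r_\pm^2\phi_1^2+r_\mp^2\phi_2^2\pm\frac{\alpha}{k}\phi_1\phi_2\cos(2kx+\omega t)+O(\varepsilon). \tag{9}
$$

The components therefore carry stripes of period $\pi/k$ and beat in antiphase. The period $\tau$ is exact. For $b_0=b$ we have $\omega=\mu_1-\mu_2-\Delta\kappa/k$, so the helicity controls the beating as well as the stripes.

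### B. Control of the spin orientation by the Zeeman field

For $\Delta=\gamma=0$, every orientation $\mathbf e_3$ is possible. The Zeeman field removes this freedom. Define

$$
\mathbf F=\int(\phi_1^2-\phi_2^2)\,\mathbf a(x)\,dx .
$$

Its third component is $-\kappa(N_1-N_2)/k$, so $\mathbf F\ne0$ whenever $\kappa\neq0$ and $N_1\ne N_2$.

**Proposition 1.** *Let the pair be admissible for $b_0=0$, let $V=\gamma=0$, and fix $\alpha,\kappa$ with $\mathbf F\neq0$. For small $\Delta\ne0$, Eq. (6) has exactly two solutions near $\mathcal O$. Their orientations are $\mathbf e_3=\pm\mathbf F/|\mathbf F|+O(\Delta)$.*

*Proof.* By Appendix B, the solutions correspond to the critical points of the function (B2) on the sphere of orientations. Averaging over time removes the terms containing $\phi_1\phi_2$. The function therefore equals

$$
\text{const}+\tfrac12\tau\Delta\,\mathbf F\cdot\mathbf e_3+O(\Delta^2)
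$$

in $C^2$. The function $\mathbf F\cdot\mathbf e_3$ has exactly two critical points, both nondegenerate. ∎

### C. Oscillations of the total density

Any spin rotation of a stationary pair has a stationary total density. The next result shows that the new solutions cannot be obtained in this way.

**Proposition 2.** *If $\gamma=0$ and $\alpha\Delta\neq0$, each solution in Theorem 2 has a time-dependent total density and infinitely many temporal harmonics.*

*Proof.* Write $U=\sum_mU_m(x)e^{-im\omega t}$. For small $\varepsilon_0$, both $U_0$ and $U_1$ are nonzero.

Suppose that $|U|^2=\varrho(x)$. Each term of the series then lies in the kernel of $K+B+g\varrho$. This operator is Fredholm by Appendix B, so the series is finite. Let $f$ and $\tilde f$ be its highest and lowest nonzero coefficients. The highest harmonic of $|U|^2$ vanishes, so $f^\dagger\tilde f=0$ everywhere.

Both functions are eigenfunctions of $H_0+V+g\varrho+b\sigma_3+\Omega M$. Hence the derivative of $f^\dagger\tilde f'-f'^\dagger\tilde f$ is a scalar multiple of $f^\dagger\tilde f$, and it vanishes. By decay, this Wronskian is zero. Combined with $(f^\dagger\tilde f)'=0$, this gives $f'^\dagger\tilde f=0$.

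The zeros of $f$ and $\tilde f$ are isolated. On an interval without zeros, $f$ and $f'$ are both orthogonal to $\tilde f$ in $\mathbb C^2$, so $f$ is a scalar function times a constant spinor. By the eigenvalue equation, that spinor is an eigenvector of $\mathbf a(x)\cdot\boldsymbol\sigma$ throughout the interval. This is impossible, because $\mathbf a(x)$ changes direction when $\alpha\neq0$. The density therefore depends on time.

Finally, suppose that the series ends at some $m=m_*$ and has finitely many terms. Its coefficients solve a finite system of analytic differential equations, so they are analytic. Let $\varrho_r$, with $r>0$, be the highest nonzero harmonic of $|U|^2$. Harmonic $m_*+r$ of Eq. (6) gives $\varrho_rU_{m_*}=0$, a contradiction. ∎

### D. The wide-trap limit

Up to constant phases, the static repulsive BSSs of Ref. [5] on a unit background are built from

$$
f^0_1=\tanh\beta y,\qquad f_2^0=\sqrt{1-\beta^2}\,\operatorname{sech}\beta y,\qquad 0<\beta<1, \tag{10}
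$$

with chemical potentials $1$ and $1-\beta^2/2$. (Substitution forces the squared bright amplitude to be $1-\beta^2$, so the total density always has a dip. The flat and bright repulsive entries in Table I of Ref. [5] correspond to $\beta>1$ and must be excluded.)

**Proposition 3.** *Let $g=1$, $J=1$ and $b_0\in\mathbb R$. Every pair is a limit of admissible pairs. For each $\beta\in(0,1)$ there are admissible pairs with $\mu_1\to\infty$ such that $\mu_1^{-1/2}\phi_j(y/\sqrt{\mu_1})\to f_j^0(y)$ locally uniformly.*

The proof is given in Appendix C. Each profile (10) is thus a limit of trapped profiles that continue to exact BSSs with nonzero Zeeman splitting.

## IV. Conclusions

We have shown that BSSs do not require integrability or a gauge equivalence to the Manakov system. In a harmonic trap, fundamental and multi-soliton BSSs exist as exact solutions with Zeeman splitting, for both signs of the interaction and near arbitrary atom numbers. They tolerate weak spin-dependent interactions and weak or short-period lattices. For $b_0\ne0$ the lattice may be $\mathcal{PT}$ symmetric. The splitting selects the spin orientation and makes the total density oscillate.

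The solutions come from a convergent construction and are not given in closed form. The threshold $\varepsilon_0$ is not explicit, and it is not claimed to be uniform in $q$ or in the wide-trap limit. Stability, irrational beat frequencies, and the untrapped problem with Zeeman splitting are not treated here.

## Appendix A: Proof of Theorem 1

Let $h_j$ be the normalized Hermite functions, with $H_0h_j=(j+\frac12)h_j$. They satisfy $\|h_j\|_\infty=O(j^{-1/12})$ [12].

Let $Z_m$ be the set of $(\phi_1,\phi_2,\mu_1,\mu_2)$ for which $d(m\omega)>d_m$. The operator in Eq. (4) is Fredholm of index zero and depends analytically on these data. Locally, a Schur complement reduces it to a finite analytic matrix with the same kernel dimension. Taking sums of squares of minors shows that $Z_m$ is closed and is locally the zero set of a real-analytic function. Therefore, on a connected analytic family of pairs, $Z_m$ is either the whole family or a null set. On a curve, it is either the whole curve or a discrete set.

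### 1. Small atom numbers

Write $\phi_j=\sqrt{N_j}\,\psi_j$ with $\|\psi_j\|=1$. Near $N=0$, the implicit function theorem gives a solution of Eq. (3) with $(\psi_j,\mu_j)$ analytic in $N$, starting from $(\psi_1,\psi_2)=(h_J,h_0)$. At $N=0$, the matrix $\partial\mu_j/\partial N_l$ is $g$ times the Gram matrix of $h_J^2$ and $h_0^2$, so it is invertible.

Fix a small square $(0,N_*)^2$. We show that no $Z_m$ contains it.

At $N=0$ the BdG frequencies are integers, and $m\omega$ equals $\ell=m(J+2b_0)$. Since $Z_m=Z_{-m}$, we may assume $\ell\ge0$. If $\ell$ is not an integer, then $d(m\omega)=0$ for small $N$.

For the other cases we need

$$
A_j=\sqrt{2\pi}\int h_0^2h_j^2\,dx=\prod_{i=1}^j\frac{2i-1}{2i}. \tag{A.1}
$$

This follows from Mehler's formula, which gives $\sum_jA_jz^j=(1-z)^{-1/2}$. On the edge $N_1=0$, put $\zeta=gN_2/\sqrt{2\pi}$. The eigenvalues of $H_n$ are $E_j=j+\frac12+\zeta A_j+O(\zeta^2)$, with $\mu_1=E_J$ and $\mu_2=E_0$. Thus

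$$
m\omega=\ell-\zeta m(1-A_J)+O(\zeta^2). \tag{A.2}
$$

*Case $\ell=0$.* At $N=0$, the frequency zero has algebraic multiplicity four. For small positive $N_1,N_2$, the two phase modes and their generalized eigenvectors $v=w=\partial\phi/\partial\mu_j$ account for all four. Hence $d(0)=2$, and there is no other frequency near zero. This settles $m=0$. For $m\ne0$, Eq. (A.2) provides points near the edge where $m\omega$ is small and nonzero, so that $d(m\omega)=0$.

*Case $\ell\ge1$.* On the edge, Eq. (4) splits into blocks for $v_1$, for $w_1$, and for $(v_2,w_2)$. Each block has at most one frequency near $\ell$, and it is simple. First-order perturbation theory gives these frequencies as $\ell-\zeta c+O(\zeta^2)$, where, respectively,

$$
c=A_J-A_{J+\ell},\qquad c=A_{J-\ell}-A_J\ \ (\text{only if }\ell\le J),\qquad c=1-2A_\ell .
$$

A resonance at arbitrarily small $\zeta\neq0$ requires $c=m(1-A_J)$. Since $0\le c<1$, $1-A_J\ge\frac12$ and $m\ne0$, this forces $m=1$. We examine the three values in turn.

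- The first is smaller than $\frac12$, so it is not resonant.
- The second is resonant only if $\ell=J$, that is, $b_0=0$. This is the single mode allowed by $d_1=1$.
- The third is resonant only if $A_J=2A_\ell$. This requires $\ell>J$ and $2\prod_{i=J+1}^{\ell}(2i-1)=\prod_{i=J+1}^{\ell}2i$. The left side is not divisible by four, so each product has one factor. Then $i=1$, contradicting $i\ge J+1$.

So $d(m\omega)\le d_m$ on the edge for small $\zeta\ne0$. By upper semicontinuity of the kernel dimension, the same holds at nearby interior points.

Each $Z_m$ is therefore null in the square. By Fubini's theorem, for almost every $c>0$ the ray $N_1=cN_2$ contains arbitrarily small pairs outside all $Z_m$. Fix such a $c$.

### 2. Arbitrary atom numbers

We use the analytic global bifurcation theorem of Dancer, Buffoni and Toland [13, Theorem 9.1.1]. Let $\mathcal F(\lambda,\xi)$ be a real-analytic map between Banach spaces with $\mathcal F(\lambda,0)=0$. Assume that $\mathcal F_\xi$ is Fredholm of index zero at all zeros, and that closed bounded sets of zeros are compact. Consider a half-branch that bifurcates transversally from a simple eigenvalue, with $\lambda$ nonconstant on it. Then it extends to a continuous curve of zeros, parametrized by $\sigma\ge0$, with these properties:

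1. The curve has a local analytic reparametrization at each point.
2. The values of $\sigma$ at which $\mathcal F_\xi$ is singular do not accumulate.
3. The curve is unbounded, or it is a periodic closed loop.
4. It passes twice through a nonsingular point only if it is a loop and the two parameters differ by a multiple of the period.

Take $\lambda=\mu_2$ and $\xi=(\phi_2,\psi_1-h_J,\mu_1-J-\frac12)$, with functions in the domain of $H_0$ and of the prescribed parities. The equations are

$$
(H_n-\mu_2)\phi_2=0,\qquad (H_n-\mu_1)\psi_1=0,\qquad \|\psi_1\|^2=1,
$$

with $n=\phi_2^2+c\|\phi_2\|^2\psi_1^2$. The Fredholm and compactness hypotheses hold because the domain of $H_0$ embeds compactly in $L^2\cap L^\infty$. The bifurcation at $\mu_2=\frac12$ is simple and transversal, and $\mu_2$ is nonconstant on the branch. The half-branch $\phi_2>0$ is the ray found above.

The eigenvalues of $H_n$ are simple. As long as $\phi_2\neq0$, continuity therefore keeps $\phi_2$ the positive ground state and $\psi_1$ the $J$th excited state.

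Suppose that $\phi_2$ first vanishes at some $\sigma_1>0$. There $n=0$, $\mu_2=\frac12$, $\mu_1=J+\frac12$ and $\psi_1=\pm h_J$. The sign is positive, because the normalized $J$th eigenfunction can be chosen continuously on the simply connected space of bounded potentials. By local uniqueness, the curve returns along its initial half-branch. It then revisits nonsingular points before completing a period, contrary to properties 2 and 4. Hence $\phi_2$ never vanishes again, and the curve is unbounded.

The estimate

$$
\int n|f|^2dx\le(N_1+N_2)\|f\|\,\|f'\| \tag{A.3}
$$

and the min-max principle bound $\mu_j$ when $N_2$ is bounded. They also bound the eigenfunctions in the energy norm, and then, by the equations, in the domain of $H_0$. So $N_2$ takes every positive value on the curve.

By property 1 and step 1, each $Z_m$ meets the curve at countably many parameter values. Thus all but countably many points of the ray are atom numbers of pairs satisfying (A2). The atom numbers of such pairs are therefore dense in the quadrant.

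### 3. Rational beat frequencies

It remains to approximate a pair $P$ satisfying (A2) by admissible pairs.

At $\nu=0$, Eq. (4) splits into $L_-(v-w)=0$ and $L_+(v+w)=0$, where

$$
L_-=\operatorname{diag}(H_n-\mu_j),\qquad L_+=L_-+2g\phi\phi^T.
$$

The kernel of $L_-$ has dimension two, so $d(0)=2$ makes $L_+$ invertible. Nearby pairs are thus analytic functions of $(\omega,\mu_2)$. Also $\omega(P)\ne0$, since $d(2\omega)=0$. Choose a small closed square of side $s\le1$ about $P$ in these coordinates, on which $\omega\ne0$.

The operator in Eq. (4) is diagonal with entries $H_0-a$, where $a=\mu_j\pm\nu$, plus a matrix potential $W$. The $L^2$ norm of $W$ is bounded on the square. A Hilbert–Schmidt estimate gives

$$
\|W(H_0-a)^{-1}\|^2\le\|W\|_2^2\sum_j\frac{\|h_j\|_\infty^2}{(j+\frac12-a)^2}. \tag{A.4}
$$

The right side tends to zero as $|a|\to\infty$ while $a$ stays a fixed distance from $\frac12+\mathbb Z$.

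Fix $m$ and a segment $\omega=\text{const}$ of the square. The points where one of the four numbers $\mu_j\pm m\omega$ is within $s/10$ of $\frac12+\mathbb Z$ occupy length at most $8s/10$. Apply (A.4) at any remaining point. This gives $m_0$, *independent of the segment*, such that no $Z_m$ with $|m|\ge m_0$ contains the segment.

The finitely many closed sets $Z_m$ with $|m|<m_0$ miss a neighborhood of $P$. So, for every rational $\omega$ close enough to $\omega(P)$, no $Z_m$ contains the segment. Conditions (A1) and (A2) then fail at only countably many of its points. This proves density.

Finally, let a pair be admissible. By (A1), all numbers $\mu_j\pm m\omega$ stay a fixed distance from $\frac12+\mathbb Z$ when $\mu_2$ varies slightly at fixed $\omega$. Estimate (A.4) handles large $|m|$, and closedness of $Z_m$ handles the rest. This gives the arc. ∎

## Appendix B: Proof of Theorem 2

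### 1. Space-time estimates

The functions $h_je^{-im\omega t}$ diagonalize $K_0$, with eigenvalues $\lambda=j+\frac12-m\omega\in\frac12+q^{-1}\mathbb Z$. On the two components, $K$ has eigenvalues $\lambda+\omega-\mu_1$ and $\lambda-\mu_2$. By (A1), their moduli are at least a constant times $1+|\lambda|$. Hence $K:X\to X^*$ is an isomorphism, where $X^*$ is the dual space.

**Lemma.**

- *(a) $X$ embeds continuously in $L^4$.*
- *(b) Multiplication by any $W(x,t)\in L^2$ is compact from $X$ to $X^*$.*
- *(c) $\|e^{\pm2ikx}\|_{X\to X^*}\le\theta(k)$, and $\theta(k)\to0$ as $k\to\infty$.*

*Proof.* (a) An eigenfunction of $K_0$ has the form $e^{i\lambda t}e^{-itH_0}f$. We use the Strichartz estimate $\|e^{-itH_0}f\|_{L^6([0,\tau]\times\mathbb R)}\le C_\tau\|f\|_2$ [14].

For dyadic $L$, let $U_L$ be the part of $U$ with $L\le1+|\lambda|<2L$. It involves $O(qL)$ distinct eigenvalues, so $\|U_L\|_6\le CL^{1/2}\|U_L\|_2$. By Hölder's inequality,

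$$
\|U_L\|_4\le\|U_L\|_2^{1/4}\|U_L\|_6^{3/4}\le CL^{3/8}\|U_L\|_2\le CL^{-1/8}\|U\|_X .
$$

Summing over $L$ proves (a).

(b) By (a), $\|W\|_{X\to X^*}\le C\|W\|_2$. We may therefore assume that $W$ is bounded and supported in $|x|\le R$. It suffices to show that the cutoff to $|x|\le R$ is compact from $X$ to $L^2$.

The part with $|\lambda|>L$ has norm at most $L^{-1/2}$, and only finitely many eigenvalues remain. Within one eigenspace, distinct $j$ correspond to distinct $m$. The cut-off basis functions are thus still orthogonal, and their norms tend to zero because $\|h_j\|_\infty\to0$. This proves compactness.

(c) Multiplication by $e^{\pm2ikx}$ preserves $m$, which gives the first claim. Splitting off the part $|H_0-a|>L$ gives

$$
\theta(k)\le2L^{-1/2}+(2L+1)\max_{0\le l\le2L}\,\sup_j|\langle h_{j+l},e^{2ikx}h_j\rangle| . \tag{B1}
$$

The matrix element has modulus $|\mathcal L_j^l(2k^2)|$, where

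$$
\mathcal L_j^l(y)=\sqrt{j!/(j+l)!}\;y^{l/2}e^{-y/2}L_j^l(y)
$$

is a normalized Laguerre function. Put $r=4j+2l+2$. For fixed $l$ and $y\geq1$, the classical estimates [12, Lemma 1.5.3] bound $|\mathcal L_j^l(y)|$ by a constant times

$$
(yr)^{-1/4}\ \ (y\le r/2),\qquad r^{-1/3}\ \ (r/2\le y\le3r/2),\qquad e^{-cy}\ \ (y\ge3r/2).
$$

Hence $\sup_j|\mathcal L_j^l(y)|\le C_ly^{-1/3}$. Letting first $k\to\infty$ and then $L\to\infty$ in (B1) proves (c). ∎

By the Lemma, the left side of Eq. (6) is a continuous real polynomial map $\mathcal E:X\to X^*$. Its last two terms, together with their derivatives, are $O(\varepsilon)$ on bounded sets. Since $T$ is unitary, the constants do not depend on $\alpha$ or $\kappa$. We take $\varepsilon_0$ so small that $K+B$ is invertible.

### 2. Existence

We use a Lyapunov–Schmidt reduction near a manifold of solutions, as in Ref. [15].

The unperturbed linearization at $U_*$ is symmetric. By part (b) of the Lemma, it equals $K$ plus a compact operator, so it is Fredholm of index zero. Write an element of its kernel as $(e^{-i\omega t}y_1,y_2)$, with $y=\sum_my^{(m)}e^{-im\omega t}$. The linearized equation says precisely that $(v,w)=(y^{(m)},\overline{y^{(-m)}})$ solves Eq. (4) at $\nu=m\omega$.

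By (A2), the kernel has real dimension $d_0+2d_1=\dim\mathcal O$. It is therefore the tangent space of $\mathcal O$. By symmetry, the same holds at every $Z\in\mathcal O$.

Every point near $\mathcal O$ is uniquely $Z+w$, with $w$ small and in the normal space $X_Z\subset X$ at $Z$. The implicit function theorem solves

$$
\operatorname{Re}\langle w',\mathcal E(Z+w)\rangle=0\quad\text{for all }w'\in X_Z
$$

by a unique small $w=w(Z)$. This function is $O(\varepsilon)$ in $C^2(\mathcal O)$, and it commutes with phase changes and time shifts. These two symmetries act on $Z=GU_*$ by multiplying $G$ on the right by an arbitrary diagonal unitary matrix.

*Case $b_0\ne0$.* The symmetries act transitively on $\mathcal O$, which proves uniqueness.

For existence, note that $M$, $T$ and $V$ all satisfy $\overline{f(-x)}=f(x)$. Thus $\mathcal E$ commutes with the involution $U(x,t)\mapsto\overline{U(-x,-t)}$. This involution fixes $Z_*=\operatorname{diag}(i^J,1)U_*$ and reverses both phase modes at $Z_*$. On the fixed subspace, the linearization is symmetric, Fredholm and injective, hence invertible. The implicit function theorem gives a solution $Z_*+O(\varepsilon)$.

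*Case $b_0=0$, $V_2=0$.* Now Eq. (6) is the Euler–Lagrange equation of $S=S_0+S_1$, where

$$
S_0=\langle U,KU\rangle+\frac g2\iint|U|^4,\qquad S_1=\langle U,BU\rangle+\frac12\iint\sum_{j,l}\gamma_{jl}|(TU)_j|^2|(TU)_l|^2 .
$$

The manifold $\{Z+w(Z)\}$ is transverse to the spaces $X_Z$. Solutions near $\mathcal O$ therefore correspond exactly to critical points of

$$
S(Z+w(Z))=S_0(U_*)+S_1(Z)+O(\varepsilon^2). \tag{B2}
$$

The expansion holds in $C^2$, because $S_0$ is constant and $S_0'=0$ on $\mathcal O$. By symmetry, (B2) is a function on $U(2)/(U(1)\times U(1))$, which is the sphere of orientations $\mathbf e_3$. A smooth function on a sphere has at least two critical points.

### 3. Smoothness and localization

Regard the solution $U$ as having period $2\pi q=|p|\tau$, and let $\tilde X$ be the corresponding space. The Lemma and the invertibility of $K+B$ hold there too, since the spectrum of $K_0$ still lies in $\frac12+q^{-1}\mathbb Z$.

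We use the center-of-mass symmetry of a harmonic trap [16]. For $z\in\mathbb R^2$ and $\xi(t)=z_1\cos t+z_2\sin t$, set

$$
(D_zU)(x,t)=e^{i\dot\xi x-i\xi\dot\xi/2}\,U(x-\xi,t).
$$

The operators $D_z$ commute with $K_0$, so they are unitary and strongly continuous on $\tilde X$.

Let $\mathcal N$ denote the cubic terms of Eq. (6). Let $B_z$ and $\mathcal N_z$ have their coefficients evaluated at $x-\xi(t)$. These coefficients are trigonometric polynomials, so they depend analytically on $z$ in the supremum norm.

The derivative $\mathcal C=\mathcal N'(U)$ is compact, by the Lemma. Choose a projection $\Pi$ onto finitely many basis functions so that $K+B+\mathcal C(1-\Pi)$ is invertible. The function $w=D_zU$ is continuous in $z$ and solves

$$
Kw+B_zw+\mathcal N_z(w)-\mathcal C\Pi w=-\mathcal C\Pi D_zU .
$$

The right side is analytic in $z$, because $D_{-z}$ acts analytically on each basis function. The derivative of the left side at $(z,w)=(0,U)$ is invertible. By the analytic implicit function theorem, $z\mapsto D_zU\in\tilde X$ is analytic near zero.

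With $\hat p=-i\partial_x$, we have $D_z=\exp[i(z_1Y_1+z_2Y_2)]$, where

$$
Y_1=-x\sin t-\hat p\cos t,\qquad Y_2=x\cos t-\hat p\sin t .
$$

Every symmetrized product of $r$ of these operators therefore maps $U$ into $\tilde X$, with norm at most $C^{r+1}r!$. Both $x$ and $\hat p$ are combinations of $Y_1,Y_2$ with bounded time-dependent coefficients. Consequently all $x^r\partial_x^{l}U$ lie in $L^2\cap L^4$, and $\|x^rU\|_2\le2^rC^{r+1}r!$. The last bound gives $e^{c|x|}U\in L^2$ for some $c>0$.

By Sobolev's inequality, each Schwartz seminorm of $U(\cdot,t)$ lies in $L^4_t$. By Eq. (6), each such seminorm of $U_t$ lies in $L^{4/3}_t$. Thus $U$ is continuous in $t$ with values in the Schwartz space, and it is smooth by iteration. Its first derivatives are bounded, so the weighted $L^2$ estimate gives pointwise exponential decay. ∎

## Appendix C: Proof of Proposition 3

For $g=1$ and $J=1$, each $\phi_j$ is the lowest eigenfunction of $H_n$ in its parity class. For two pairs, add the inequalities $\langle\tilde\phi_j,(H_n-\mu_j)\tilde\phi_j\rangle\ge0$ to their counterparts with the pairs exchanged. The result is

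$$
\int(n-\tilde n)^2dx\le\sum_j(\mu_j-\tilde\mu_j)(N_j-\tilde N_j).
$$

The chemical potentials are bounded by (A.3). Hence $\tilde N\to N$ implies $\tilde n\to n$ in $L^2$, and so the eigenvalues converge and the eigenfunctions converge uniformly, up to sign. Theorem 1 now gives the first claim.

For the second claim, put $\eta=1/\mu_1$, $y=\sqrt{\mu_1}\,x$ and $\phi_j=\sqrt{\mu_1}f_j(y)$. Equation (3) becomes

$$
\left(-\tfrac12\partial_y^2+\tfrac12\eta^2y^2+\varrho-m_j\right)f_j=0,\qquad \varrho=f_1^2+f_2^2, \tag{C1}
$$

where we choose $m_1=1$ and $m_2=1-\beta^2/2$. Minimize

$$
\int\Big\{\sum_j\big[\tfrac12f_j'^2+(\tfrac12\eta^2y^2-m_j)f_j^2\big]+\tfrac12\varrho^2\Big\}dy
$$

over odd $f_1$ and even $f_2$. The trap and the quartic term give coercivity and compactness. A minimizer thus exists, and we may take $f_j\ge0$ for $y>0$.

The operator in (C1) is nonnegative on the parity class of $f_j$. This follows from positivity if $f_j\ne0$, and from the second variation if $f_j=0$. Also $\varrho''\ge4(\varrho-1)\varrho$, so $\varrho\le1$.

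The profile (10) solves (C1) at $\eta=0$, with density $\varrho^0=1-\beta^2\operatorname{sech}^2\beta y$. Its operators are nonnegative on the same parity classes. Let $\chi$ be an even cutoff on the scale $R$. Test the trapped operators on $\chi f_j^0$ and the untrapped ones on $\chi f_j$, and add. This gives

$$
\int\chi^2(\varrho-\varrho^0)^2\le\frac{\eta^2}2\int\chi^2y^2(\varrho^0-\varrho)+\frac12\int\chi'^2(\varrho+\varrho^0)\le C(\eta^2R^3+R^{-1}).
$$

Taking $R=\eta^{-1/2}$ shows that $\varrho\to\varrho^0$ in $L^2_{\rm loc}$ as $\eta\to0$.

By (C1) and $\varrho\le1$, the functions $f_j$ are precompact in $C^1_{\rm loc}$. Any limit solves the same linear equation as $f_j^0$ and has the same parity, so it equals $c_jf_j^0$ with $c_j\ge0$. The limiting density forces $c_1=c_2=1$. For small $\eta$, both components are therefore nonzero and form a pair of order one. Approximating these pairs by admissible ones completes the proof. ∎
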